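\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Wild Galois representations: Hurwitz families with infinite inertia image and no complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
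\maketitle

\begin{abstract}
In this work we show that the topological type of a group action on a curve can force the $\ell$-adic Galois representation of its Jacobian to have infinite inertia image at a wild prime, wherever the branch points lie. This gives a group-theoretic obstruction to complex multiplication which applies to all members of a Hurwitz family at once. For every $r\geq 3$, we prove that almost all families of $S_n$- or $A_n$-Galois covers of the line with $r$ branch points contain no CM Jacobian. In particular, almost all regular dessins with these groups have Jacobians without complex multiplication. The same holds for the Galois closure of every Morse polynomial of degree at least $5$.
\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be a finite extension of $\Q_p$, with residue field $k$ and inertia group $I_K$. Let $Y/K$ be a smooth, projective, geometrically connected curve of genus $g\geq 2$. For a prime $\ell\neq p$, the Tate module of the Jacobian of $Y$ gives a representation
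\[
\rho_\ell:\Gal(\overline K/K)\longrightarrow \GL_{2g}(\Q_\ell).
\]
Over a finite extension of $K$ the Jacobian becomes semistable. The dimension $t$ of the toric part of its reduction is the \emph{potential toric rank}. The group $\rho_\ell(I_K)$ is finite exactly when $t=0$, that is, when $\Jac(Y)$ has potentially good reduction \cite{ST}.

Coppola \cite{Cop} determines $\rho_\ell$ for the curves $y^2=f(x)$, with $f$ of degree $p$, whose inertia image is finite and as large as possible. Her method requires an explicit good model. For a general Galois cover of degree divisible by $p$ no such model is available, and even deciding whether $\rho_\ell(I_K)$ is finite is difficult; see \cite{Ray99,Wew} for groups of order not divisible by $p^2$.

This question has consequences over $\C$, because an abelian variety with complex multiplication (CM) has potentially good reduction everywhere \cite[Theorem 6]{ST}. Coleman's conjecture predicts that only finitely many curves of a given large genus have CM Jacobian; see the survey \cite{MO}. Families of Galois covers are the main test case, since they provide counterexamples in small genus \cite{dJN,Moo,FGP}. If such a family is not a special subvariety, the Andr\'e--Oort theorem \cite{Tsi} shows that its CM points are not dense, but it does not exclude any individual curve. For covers of the line with three branch points, called \emph{regular dessins}, the question of which ones have CM was raised by Wolfart \cite{Wol}. It has been answered for hyperelliptic and superelliptic curves \cite{MP,OS}; see also \cite{RC}.

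Here we give a condition on the Galois group and the branch cycles under which \emph{every} curve in the family has infinite inertia image at $p$, so that the family has no CM point at all. We then show that the condition almost always holds for symmetric and alternating groups. The phenomenon is wild: if $p$ does not divide the order of the group, a cover has potentially good reduction whenever its pointed base curve does.

The tools are classical. The study of a Galois cover through the action on its dual graph is due to Raynaud \cite{Ray90,Ray94}. Lemma \ref{lefschetz} is an equivariant form of Kato's local Riemann--Hurwitz formula \cite{Kato}; for a smooth special fibre it is the identity behind Bertin's obstruction to lifting group actions \cite{Ber}. Stable reduction was used to exclude CM for particular superelliptic curves by Obus and Shaska \cite{OS}. Our contribution is to derive from these ideas an obstruction that does not depend on the moduli of the cover.

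Section \ref{statement} contains the statements. In Section \ref{inertia} we bound a non-zero toric rank from below. In Section \ref{component} we analyse curves with finite inertia image and prove the main theorem. Section \ref{symmetric} treats symmetric and alternating groups, and Section \ref{applications} gives further examples.

\section{Statement of the main results}\label{statement}

Let $G$ be a subgroup of $\Aut(Y_{\overline K})$. Let $h$ be the genus of $Y/G$ and let $b_1,\dots,b_r$ be the branch points of $Y\to Y/G$. Write $\Gamma_j$ for the stabiliser of a point above $b_j$. It is a cyclic subgroup of $G$, defined up to conjugacy.

Our first result is a necessary condition for the inertia image to be finite. If $G$ acts faithfully on a smooth curve $W/\overline k$ and $y\in W(\overline k)$, we write $G_y$ for the stabiliser of $y$ and $G_{y,i}$ for its lower ramification groups. The Artin conductor of a complex representation $\psi$ of $G_y$ is
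\begin{equation}\label{artin}
a_y(\psi)=\sum_{i\geq 0}\frac{\codim \psi^{G_{y,i}}}{[G_y:G_{y,i}]}.
\end{equation}

\begin{prop}\label{necessary}
Suppose that $G$ has no non-trivial normal $p$-subgroup and that $\rho_\ell(I_K)$ is finite. Then $G$ acts faithfully on a smooth projective connected curve $W/\overline k$ with the following property. There are a finite set $\Sigma\subset W(\overline k)$ of points in distinct orbits, meeting every non-free orbit, integers $h_y\geq 0$ for $y\in\Sigma$, and a partition of $\{1,\dots,r\}$ into possibly empty sets $B_y$, $y\in\Sigma$, such that:
\begin{enumerate}
\item $g(W/G)+\sum_{y\in\Sigma}h_y=h$;
\item after conjugating each $\Gamma_j$, we have $\Gamma_j\subseteq G_y$ for $j\in B_y$;
\item every complex representation $\psi$ of $G_y$ satisfies
\[
a_y(\psi)\leq 2h_y\dim\psi+\sum_{j\in B_y}\codim\psi^{\Gamma_j}.\qquad(*)
\]
\end{enumerate}
\end{prop}

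The next definition extracts a condition that involves only $G$ and the $\Gamma_j$. Call a finite group \emph{$p$-inertial} if it has a normal Sylow $p$-subgroup with cyclic quotient, and let $m_p(G)$ be the largest order of a $p$-inertial subgroup of $G$. We say that $b_j$ is \emph{isolated at $p$} if
\begin{itemize}
\item $p$ divides $|\Gamma_j|$, and
\item for every $i\neq j$, no $p$-inertial subgroup of $G$ contains both $\Gamma_j$ and a conjugate of $\Gamma_i$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $G$ has no non-trivial normal $p$-subgroup and that more than $h$ branch points are isolated at $p$. Then $\rho_\ell(I_K)$ is infinite. If moreover $G$ is not solvable, then
\[
t\geq 1+\frac{|G|}{6\,m_p(G)}.
\]
\end{theorem}

For covers of the line, one isolated branch point is therefore enough.

We now pass to families. Put
\[
\Pi_{h,r}=\Big\langle \alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\gamma_1,\dots,\gamma_r\ \Big|\ \prod_i[\alpha_i,\beta_i]\prod_j\gamma_j=1\Big\rangle .
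\]
A surjection $\varphi:\Pi_{h,r}\to G$ with all $\varphi(\gamma_j)\neq 1$ defines a Hurwitz family of $G$-covers of the $r$-pointed curves of genus $h$, with $\Gamma_j=\langle\varphi(\gamma_j)\rangle$. Assume that these covers have genus $g\geq2$. Let $Z_\varphi$ be the Zariski closure of the set of their Jacobians in the moduli space $\A_g$ of principally polarised abelian varieties. It is irreducible of dimension $3h-3+r$ and is defined over $\overline\Q$.

\begin{cor}\label{nocm}
If the hypotheses of Theorem \ref{main} hold for some prime $p$, then $Z_\varphi$ contains no CM point. In particular, it contains no special subvariety.
\end{cor}

For symmetric and alternating groups this is the typical situation.

\begin{theorem}\label{random}
Fix $h\geq0$ and $r\geq\max(3,h+1)$, and let $G=S_n$ or $A_n$. As $n\to\infty$, a proportion $1-O(\log\log n/\log n)$ of the surjections $\varphi:\Pi_{h,r}\to G$ have both of the following properties.
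\begin{enumerate}
\item For every prime $p\leq \log n/(3\log\log n)$, every member of the family over a finite extension of $\Q_p$ has potential toric rank
\[
t>\frac{n!}{6\cdot 3^n}=g^{1-o(1)}.
\]
\item The variety $Z_\varphi$ contains no CM point.
\end{enumerate}
\end{theorem}

The case $(h,r)=(0,3)$ answers Wolfart's question for almost all regular dessins with group $S_n$ or $A_n$.

The last result has no exceptional set. A polynomial of degree $n$ is \emph{Morse} if it has $n-1$ distinct critical values.

\begin{theorem}\label{morse}
Let $f$ be a Morse polynomial of degree $n\geq5$, and let $Y_f$ be the Galois closure of $f:\mathbb P^1\to\mathbb P^1$. Let $p$ be an odd prime factor of $n$, or $p=2$ if $n$ is a power of $2$. If $f\in\overline\Q_p[x]$, then $Y_f$ has infinite inertia image. If $f\in\C[x]$, then $\Jac(Y_f)$ does not have CM.
\end{theorem}

\begin{eg}
The hypothesis on normal $p$-subgroups cannot be dropped. Let $q\neq p$ be prime. The Fermat curve of degree $pq$ is a three-point cover of the line with group $(\Z/pq\Z)^2$. Any two of the $\Gamma_j$ generate this group, so all three branch points are isolated at $p$. Nevertheless the Jacobian has CM.
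\end{eg}

\begin{rmk}
These results do not settle Coleman's conjecture for all Galois covers. Theorem \ref{main} says nothing when $G$ is nilpotent, or when each $\Gamma_j$ is conjugate to another one. Also, Theorem \ref{random} concerns the Galois cover and not its quotient of degree $n$.
\end{rmk}

\section{The inertia action}\label{inertia}

A finite extension of $K$ does not change $t$, so we enlarge $K$ whenever it is convenient. In particular, we assume that $G$ acts over $K$ and that the minimal regular model $\Y$ of $Y$ is semistable, with all components and branches at nodes defined over $k$. The action of $G$ extends to $\Y$, and hence to the geometric special fibre $\overline Y$ and its dual graph $\Delta$. By \cite[\S9.2]{BLR}, $t$ is the first Betti number of the dual graph of any semistable model. Thus $\rho_\ell(I_K)$ is finite if and only if $\Delta$ is a tree.

\begin{lemma}\label{kernel}
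The elements of $G$ that fix a given component of $\overline Y$ pointwise form a $p$-group. The stabiliser of a half-edge of $\Delta$ is $p$-inertial.
\end{lemma}

\begin{proof}
Let $A$ be the local ring of $\Y$ at the generic point of the component. Since $\overline Y$ is reduced, a uniformiser $\pi$ of $K$ is a uniformiser of $A$. An element $\sigma$ fixing the component pointwise therefore acts trivially on each $\pi^iA/\pi^{i+1}A$. Suppose that its order $m$ is prime to $p$. If $a\in A$ and $\sigma a-a\in\pi^iA$, then
\[
0=\sigma^ma-a\equiv m(\sigma a-a)\pmod{\pi^{i+1}}.
\]
By induction $\sigma a=a$, so $\sigma=1$. This proves the first claim.

A half-edge is a point on the normalisation of a component. Its stabiliser acts on the tangent line at that point through a cyclic group of order prime to $p$. The kernel of this action acts on the component through a $p$-group \cite[IV, \S2]{Ser}, so it is a $p$-group by the first claim.
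\end{proof}

\begin{lemma}\label{gap}
If $G$ is not solvable and $t\neq0$, then $t\geq1+|G|/(6\,m_p(G))$.
\end{lemma}

\begin{proof}
Repeatedly delete the vertices of degree $1$ from $\Delta$. The result is a connected $G$-stable graph $\Delta'$ in which all degrees are at least $2$, and
\[
\sum_{v\in\Delta'}(\deg v-2)=2(t-1).
\]
If $t=1$, then $\Delta'$ is a cycle. The group $G$ then acts on its half-edges through a subgroup of a dihedral group, with $p$-inertial kernel. This is impossible because $G$ is not solvable.

So $\Delta'$ has vertices of degree at least $3$. The number of half-edges at these vertices is at most $3\sum_v(\deg v-2)=6(t-1)$. By Lemma \ref{kernel}, an orbit of half-edges has at least $|G|/m_p(G)$ elements.
\end{proof}

\section{The fixed component and its conductors}\label{component}

\subsection{Zeros of differentials}

Consider a semistable model of a curve of any genus, whose dual graph is a tree, and let $W$ be a component of the special fibre. Then $W$ is smooth, and the special fibre retracts onto it. For $y\in W(\overline k)$, let $T_y$ be the fibre of this retraction. It is either the point $y$ or a tree of smooth curves attached to $W$ at $y$. Let $g_y$ be the sum of the genera of these curves, so that $\dim H^1(T_y,\Q_\ell)=2g_y$. We write $\red$ for the map from $\overline K$-points of the curve to $W(\overline k)$ given by reduction followed by the retraction.

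\begin{lemma}\label{zeros}
Let $\omega$ be a rational differential that generates the relative dualising sheaf at the generic point of $W$, and let $\overline\omega$ be its restriction to $W$. Then
\[
\sum_{\red(P)=y}\ord_P\omega=\ord_y\overline\omega+2g_y.
\]
\end{lemma}

\begin{proof}
Extend $K$ so that the zeros and poles of $\omega$ are rational, and resolve the singularities of the model. This only inserts chains of rational curves at the nodes, so it changes neither $\red$ nor $g_y$. As a section of the dualising sheaf, $\omega$ has divisor $D+V$, where $D$ is horizontal and avoids the nodes, and $V$ is vertical and does not contain $W$. If $T_y=\{y\}$, the formula follows by restricting to $W$.

Otherwise, let $\mu$ be the multiplicity in $V$ of the component of $T_y$ through $y$. The dualising sheaf allows a simple pole on $W$ at $y$, so $\ord_y\overline\omega+1=\mu$. The part of $V$ supported on $T_y$ has intersection number zero with the whole fibre, which gives $V\cdot T_y=-\mu$. The dualising sheaf has degree $2g_y-1$ on $T_y$. Therefore
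\[
D\cdot T_y=2g_y-1+\mu=2g_y+\ord_y\overline\omega.\qedhere
\]
\end{proof}

\subsection{A local fixed point formula}

We now assume the hypotheses of Proposition \ref{necessary}, so that $\Delta$ is a tree. A group acting on a finite tree fixes a vertex or the midpoint of an edge. After a ramified quadratic extension of $K$, the midpoints become vertices. Hence we may assume that $G$ stabilises a component $W$ of $\overline Y$. The kernel of its action on $W$ is a normal $p$-subgroup by Lemma \ref{kernel}, so the action is faithful.

Fix $y\in W(\overline k)$ and a local parameter $z$ at $y$. For $1\neq\sigma\in G_y$, put
\[
i(\sigma)=\ord_y(\sigma z-z),\qquad
N(\sigma)=\#\{P\in Y(\overline K):\red(P)=y,\ \sigma P=P\}.
\]
Let $\chi_y$ be the character of $G_y$ on $H^1(T_y,\Q_\ell)$. It takes integer values, since $G_y$ acts through automorphisms of the abelian variety $\mathrm{Pic}^0(T_y)$.

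\begin{lemma}\label{lefschetz}
For $1\neq\sigma\in G_y$ we have $\chi_y(\sigma)=i(\sigma)-N(\sigma)$.
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of $G_y$. The quotient $\Y/H$ is a semistable model of $Y/H$ \cite[Proposition 10.3.48]{Liu}, and the natural map from $\overline Y/H$ to its special fibre is a universal homeomorphism. Its dual graph is a tree, because $\Jac(Y/H)$ has potentially good reduction. Since $H$ acts faithfully on $W$, the quotient map is \'etale at the generic point of $W$, and the image of $W$ is $W/H$.

Let $y'$ be the image of $y$ in $W/H$. Then $y$ is the only point above $y'$, so $\red^{-1}(y)$ is the full preimage of $\red^{-1}(y')$. The map $T_y/H\to T_{y'}$ is a universal homeomorphism, whence
\begin{equation}\label{inv}
2g_{y'}=\dim H^1(T_y,\Q_\ell)^H=\frac1{|H|}\sum_{\sigma\in H}\chi_y(\sigma).
\end{equation}

Choose a non-zero rational differential on $Y/H$, scaled as in Lemma \ref{zeros}, and let $\nu$ be the order of its reduction at $y'$. Its pull-back $\omega$ to $Y$ also satisfies the hypothesis of that lemma. Applying the lemma on $Y/H$, and adding the contribution of the ramification points, gives
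\[
\sum_{\red(P)=y}\ord_P\omega=|H|(\nu+2g_{y'})+\sum_{1\neq\sigma\in H}N(\sigma).
\]
Hilbert's formula for the different of $W\to W/H$ gives
\[
\ord_y\overline\omega=|H|\nu+\sum_{1\neq\sigma\in H}i(\sigma).
\]
We now apply Lemma \ref{zeros} on $Y$ and use \eqref{inv}, together with $\chi_y(1)=2g_y$. The result is
\[
\sum_{1\neq\sigma\in H}\big(\chi_y(\sigma)+N(\sigma)-i(\sigma)\big)=0.
\]
Each summand depends only on the cyclic group generated by $\sigma$; for $\chi_y$ this holds because its values are rational. Taking $H$ cyclic and inducting on $|H|$, we find that each summand vanishes.
\end{proof}

\subsection{Proofs of Proposition \ref{necessary}, Theorem \ref{main} and Corollary \ref{nocm}}

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $\Sigma$ represent the orbits of those points $y\in W(\overline k)$ for which $G_y\neq1$ or $g_y\neq0$. Put
\[
h_y=\tfrac12\dim H^1(T_y,\Q_\ell)^{G_y},
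\]
which is an integer by \eqref{inv}. Since $\Delta$ is a tree, there is a $G$-equivariant isomorphism
\[
H^1(Y_{\overline K},\Q_\ell)\cong H^1(W,\Q_\ell)\oplus\bigoplus_{y\in W(\overline k)}H^1(T_y,\Q_\ell).
\]
Taking invariants proves the first assertion.

The map $\red$ is $G$-equivariant, so it sends the fibre above $b_j$ onto a single non-free orbit. Put $j$ in $B_y$ if $y$ represents that orbit, and choose $\Gamma_j$ to be the stabiliser of a point above $b_j$ that reduces to $y$. This gives the second assertion. The points above $b_j$ that reduce to $y$ form the $G_y$-set $G_y/\Gamma_j$. Thus $N(\sigma)$ counts the fixed points of $\sigma$ on $\coprod_{j\in B_y}G_y/\Gamma_j$.

Let $\psi$ be a representation of $G_y$, and set $\delta(\sigma)=\dim\psi-\tr\psi(\sigma)$. Frobenius reciprocity and \cite[VI, \S2]{Ser} give
\[
\frac1{|G_y|}\sum_{\sigma\neq1}N(\sigma)\delta(\sigma)=\sum_{j\in B_y}\codim\psi^{\Gamma_j},\qquad
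\frac1{|G_y|}\sum_{\sigma\neq1}i(\sigma)\delta(\sigma)=a_y(\psi).
\]
Since $\delta(1)=0$, we also have
\[
\frac1{|G_y|}\sum_{\sigma\neq1}\chi_y(\sigma)\delta(\sigma)=2h_y\dim\psi-\langle\chi_y,\psi\rangle.
\]
By Lemma \ref{lefschetz}, it follows that
\[
\langle\chi_y,\psi\rangle=2h_y\dim\psi+\sum_{j\in B_y}\codim\psi^{\Gamma_j}-a_y(\psi).
\]
The left side is non-negative, which proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rho_\ell(I_K)$ is finite, and apply Proposition \ref{necessary}. Let $b_j$ be isolated at $p$, with $j\in B_y$. The group $G_y$ is $p$-inertial and contains $\Gamma_i$ for every $i\in B_y$. Hence $B_y=\{j\}$.

Since $p$ divides $|G_y|$, the group $G_{y,1}$ is non-trivial. Choose an irreducible representation $\psi$ of $G_y$ that is non-trivial on it. Then \eqref{artin} and $(*)$ give
\[
\dim\psi<a_y(\psi)\leq(2h_y+1)\dim\psi,
\]
so $h_y\geq1$. Distinct isolated points give distinct $y\in\Sigma$. There are therefore at most $\sum h_y\leq h$ of them, contrary to the hypothesis. So $t\neq0$, and Lemma \ref{gap} gives the stated bound.
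\end{proof}

\begin{proof}[Proof of Corollary \ref{nocm}]
A CM point of $Z_\varphi$ is defined over $\overline\Q$, which we embed in $\overline\Q_p$. It has potentially good reduction, so it lies in the open subset $\A_g(\overline\Z_p)$ of $\A_g(\overline\Q_p)$. The Jacobians of the members of the family cover a dense Zariski open subset of $Z_\varphi$, and such a subset is $p$-adically dense in $Z_\varphi(\overline\Q_p)$. Hence some member has a Jacobian with potentially good reduction, contradicting Theorem \ref{main}.
\end{proof}

The following consequence of $(*)$ is useful when no branch point is isolated.

\begin{lemma}\label{pgroup}
In Proposition \ref{necessary}, suppose that $h_y=0$ and that $\Gamma_j$ is a $p$-group for all $j\in B_y$. Then $G_y$ is a $p$-group, and every representation $\psi$ of $G_y$ satisfies
\[
2\codim\psi^{G_y}\leq\sum_{j\in B_y}\codim\psi^{\Gamma_j}.
\]
If equality holds for a faithful $\psi$, then $G_{y,2}=1$.
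\end{lemma}

\begin{proof}
A non-trivial character of $G_y/G_{y,1}$ has conductor $1$ and is trivial on the $\Gamma_j$, which contradicts $(*)$. So $G_y=G_{y,1}$. The remaining claims follow by substituting \eqref{artin} into $(*)$.
\end{proof}

\section{The case of symmetric and alternating groups}\label{symmetric}

For $n\geq5$, the groups $S_n$ and $A_n$ are not solvable and have no non-trivial normal $p$-subgroup for any $p$.

\subsection{The proof of Theorem \ref{random}}

For a permutation $\sigma$ and a prime $q$, let $s_q(\sigma)$ be the number of points moved by the subgroup of order $q$ in $\langle\sigma\rangle$. Put $s_q(\sigma)=0$ if there is no such subgroup. This number depends only on the conjugacy class of $\sigma$.

\begin{lemma}\label{support}
Let $q\neq p$ be a prime. If $\sigma$ and $\tau$ lie in a $p$-inertial subgroup of $S_n$ and have orders divisible by $q$, then $s_q(\sigma)=s_q(\tau)$.
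\end{lemma}

\begin{proof}
A $p$-inertial group has cyclic Sylow $q$-subgroups, so all its subgroups of order $q$ are conjugate.
\end{proof}

Put $Q=\log n/(3\log\log n)$, and take $n$ large enough that $Q\geq3$.

\begin{lemma}\label{prob}
Let $\sigma$ be uniformly distributed in $S_n$.
\begin{enumerate}
\item If $d\leq Q$ is a prime power, the probability that $d$ does not divide the order of $\sigma$ is at most $2(\log n)^{-3}$.
\item For $q\in\{2,3\}$ and any $s$, the probability that $s_q(\sigma)=s$ is at most $2(\log n)^{-3}+6/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a formula of Erd\H os and Tur\'an \cite{ET}, the probability that no cycle length is divisible by $d$ is
\[
\prod_{1\leq j\leq n/d}\Big(1-\frac1{jd}\Big)\leq(n/d)^{-1/d}\leq2n^{-1/Q}=2(\log n)^{-3}.
\]
This proves the first part, and also the second when $s=0$.

Let $s\geq1$. Suppose that $s_q(\sigma)=s$ and that $q^a$ exactly divides the order of $\sigma$. Then the cycles of length divisible by $q^a$ cover exactly $s$ points. Let $\theta$ be the proportion of elements of $S_s$ whose cycle lengths are all divisible by $q^a$. The length of the cycle through a given point is uniform on $\{1,\dots,s\}$, so $\theta\leq q^{-a}$. The event under consideration therefore has probability at most
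\[
\binom ns\frac{\theta\,s!\,(n-s)!}{n!}=\theta\leq q^{-a}.
\]
Let $d$ be the largest power of $q$ with $d\leq Q$. The exponents with $q^a\geq d$ contribute at most $2/d\leq6/Q$ in total. The remaining exponents are covered by the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Choose a homomorphism $\varphi:\Pi_{h,r}\to G$ uniformly, and put $\sigma_j=\varphi(\gamma_j)$. Since $r\geq3$, any two of the $\gamma_j$ belong to a basis of the free group $\Pi_{h,r}$. Thus the $\sigma_j$ are uniform and pairwise independent. Passing from $S_n$ to $A_n$ multiplies the probability of an event involving two of them by at most $4$. By Lemma \ref{prob}, the following hold with probability $1-O(r^2/Q)$:
\begin{itemize}
\item every prime up to $Q$ divides the order of every $\sigma_j$;
\item for $q=2$ and $q=3$, the numbers $s_q(\sigma_1),\dots,s_q(\sigma_r)$ are distinct.
\end{itemize}
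By Dixon's theorem \cite{Dix}, $\varphi$ is surjective with probability at least $1/2$ for large $n$. So the same estimate holds among surjections.

Fix such a surjection and a prime $p\leq Q$. Lemma \ref{support}, with $q\in\{2,3\}$ different from $p$, shows that all $r$ branch points are isolated at $p$. Since $r>h$, Theorem \ref{main} and Corollary \ref{nocm} apply.

Finally, a $p$-subgroup of $S_n$ has order at most $2^{n-1}$, and a cyclic subgroup has order at most $3^{n/3}$. Hence $m_p(G)\leq3^n/2$, and $t>n!/(6\cdot3^n)$. The Riemann--Hurwitz formula shows that $g/n!$ is bounded above and below by positive constants depending only on $h$ and $r$. So this lower bound is $g^{1-o(1)}$.
\end{proof}

\subsection{The proof of Theorem \ref{morse}}

\begin{lemma}\label{disjoint}
For $p$ odd, a $p$-inertial subgroup of $S_n$ does not contain two disjoint transpositions.
\end{lemma}

\begin{proof}
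Its Sylow $2$-subgroups are cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
The branch cycles of $f$ are an $n$-cycle at $\infty$ and $n-1$ transpositions. Thus $G=S_n$ and $h=0$, and $g\geq 2$ by Riemann--Hurwitz.

Suppose that $p$ is odd. The conjugates of a transposition by the powers of an $n$-cycle are the edges of a regular graph of degree $1$ or $2$ on $n\geq5$ vertices. Two of these edges are disjoint. By Lemma \ref{disjoint}, the point $\infty$ is isolated at $p$, and Theorem \ref{main} applies.

Suppose now that $p=2$, that $n$ is a power of $2$, and that the inertia image is finite. In Proposition \ref{necessary} we have $W/G=\mathbb P^1$ and all $h_y=0$. Take the point $y\in\Sigma$ corresponding to $\infty$, and let $\psi$ be the restriction to $G_y$ of the standard representation of dimension $n-1$. It has no invariants, because $G_y$ contains an $n$-cycle. If $B_y$ contains $u$ of the finite branch points, Lemma \ref{pgroup} gives
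\[
2(n-1)\leq(n-1)+u.
\]
Hence $u=n-1$, and $G_y$ is a $2$-group with $G_{y,2}=1$. All other sets $B_{y'}$ are empty, so by $(*)$ all other orbits on $W$ are free. The Riemann--Hurwitz formula now reads
\[
2g(W)-2=-2|G|+[G:G_y]\cdot2(|G_y|-1)=-2[G:G_y].
\]
This forces $G=G_y$, which is false.

Lastly, a complex curve with CM Jacobian is defined over $\overline\Q$ by Torelli's theorem, and so are its automorphisms. Its Jacobian has potentially good reduction above $p$. The two arguments above use only the branch cycles, so they exclude this for $Y_f$.
\end{proof}

\section{Applications}\label{applications}

We close with some further cases in which the criteria can be checked by hand.

\begin{enumerate}
\item Let $f$ be a polynomial of prime degree $p\geq5$ with monodromy group $A_p$ or $S_p$. Suppose that no polynomial $f-c$, with $c$ constant, has the form $(x-a)u(x)^d$ with $d\geq2$. A $p$-inertial subgroup containing a $p$-cycle lies in the affine group $C_p\rtimes C_{p-1}$, whose non-trivial elements have cycle type $(p)$ or $(1,d,\dots,d)$. No finite branch cycle of $f$ has either type, so $\infty$ is isolated at $p$. Therefore the Galois closure of $f$ has infinite inertia image at $p$, and its Jacobian has no CM.

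\item Let $n\geq5$, and let $Y$ be the Galois closure of $x\mapsto x^n/(x+1)$. The branch cycles are an $n$-cycle, an $(n-1)$-cycle and a transposition. Let $p$ divide $n-1$. A $p$-inertial subgroup containing an $(n-1)$-cycle is intransitive, since otherwise the orbits of its normal Sylow $p$-subgroup would force $p\mid n$. In particular it contains no $n$-cycle.

If $p$ is odd, such a subgroup contains no transposition either. Indeed, the conjugates of a transposition under the $(n-1)$-cycle either generate $S_n$ or include two disjoint transpositions. So Theorem \ref{main} applies. If $n-1$ is a power of $2$ and the inertia image at $2$ were finite, Lemma \ref{pgroup} applied to the standard representation would give $2(n-2)\leq(n-2)+1$, which is false.

Thus none of these curves has CM Jacobian. For $n=5$ we obtain Bring's curve. Its Jacobian is known to be isogenous to $E^4$ with $j(E)=-25/2$ \cite[\S8.3]{Top}, in agreement with the toric reduction at $2$ found here.

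\item Let $G=\mathrm{PSL}_2(\F_q)$ with $q\geq5$ odd, and let $h=0$. Suppose that $|\Gamma_1|$ is divisible by an odd prime $p\mid q+1$, and that each other $|\Gamma_j|$ exceeds $2$ and divides $(q-1)/2$. The normaliser of a non-trivial $p$-subgroup is dihedral of order $q+1$, so it contains no conjugate of $\Gamma_j$ for $j\neq1$. Hence $b_1$ is isolated at $p$, and $Z_\varphi$ has no CM point, however large $r$ is.

\item Factors with CM contribute nothing to the toric rank. So, for a curve over $\overline\Q$ in one of the families of Theorem \ref{random}, the simple factors of the Jacobian without CM have total dimension greater than $n!/(6\cdot3^n)$. Over any number field of definition, the same bound holds for the conductor exponent at every place above a prime $p\leq Q$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ber} J. Bertin, Obstructions locales au rel\`evement de rev\^etements galoisiens de courbes lisses, \emph{C. R. Acad. Sci. Paris} 326 (1998), 55--58.
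\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{Cop} N. Coppola, Wild Galois representations: a family of hyperelliptic curves with large inertia image, arXiv preprint, 2020.
\bibitem{Dix} J. D. Dixon, The probability of generating the symmetric group, \emph{Math. Z.} 110 (1969), 199--205.
\bibitem{ET} P. Erd\H os and P. Tur\'an, On some problems of a statistical group-theory II, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 151--163.
\bibitem{FGP} P. Frediani, A. Ghigi and M. Penegini, Shimura varieties in the Torelli locus via Galois coverings, \emph{Int. Math. Res. Not.} (2015), 10595--10623.
\bibitem{dJN} J. de Jong and R. Noot, Jacobians with complex multiplication, in \emph{Arithmetic algebraic geometry (Texel, 1989)}, Birkh\"auser, 1991, 177--192.
\bibitem{Kato} K. Kato, Vanishing cycles, ramification of valuations, and class field theory, \emph{Duke Math. J.} 55 (1987), 629--659.
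\bibitem{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
\bibitem{Moo} B. Moonen, Special subvarieties arising from families of cyclic covers of the projective line, \emph{Doc. Math.} 15 (2010), 793--819.
\bibitem{MO} B. Moonen and F. Oort, The Torelli locus and special subvarieties, in \emph{Handbook of moduli II}, International Press, 2013, 549--594.
\bibitem{MP} N. M\"uller and R. Pink, Hyperelliptic curves with many automorphisms, \emph{Int. J. Number Theory} 18 (2022).
\bibitem{OS} A. Obus and T. Shaska, Superelliptic curves with many automorphisms and CM Jacobians, \emph{Math. Comp.} 90 (2021).
\bibitem{Ray90} M. Raynaud, $p$-groupes et r\'eduction semi-stable des courbes, in \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990, 179--197.
\bibitem{Ray94} M. Raynaud, Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar, \emph{Invent. Math.} 116 (1994), 425--462.
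\bibitem{Ray99} M. Raynaud, Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 87--126.
\bibitem{RC} S. Reyes-Carocca, A note on Jacobians of quasiplatonic Riemann surfaces with complex multiplication, arXiv:2010.08481.
\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem{Top} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\bibitem{ST} J.-P. Serre and J. Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968), 492--517.
\bibitem{Tsi} J. Tsimerman, The Andr\'e--Oort conjecture for $\mathcal A_g$, \emph{Ann. of Math.} 187 (2018), 379--390.
\bibitem{Wew} S. Wewers, Three point covers with bad reduction, \emph{J. Amer. Math. Soc.} 16 (2003), 991--1032.
\bibitem{Wol} J. Wolfart, Triangle groups and Jacobians of CM type, manuscript, Frankfurt, 2000.
\end{thebibliography}

\end{document}
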